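\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Periodicity of the elements of greedy $B_h$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The greedy algorithm determines a $B_h$-set
$0=\gamma_0(h)<\gamma_1(h)<\cdots$ for each positive integer $h$.
Nathanson and O'Bryant found that $\gamma_k(h)$ is a quasi-polynomial in
$h$ for $k\le4$, and the case $k\ge5$ was left open. We prove that every
$\gamma_k(h)$ is a computable quasi-polynomial for all sufficiently large
$h$, and that the restriction to large $h$ is necessary for $k=5$. We
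determine the quasi-polynomial for $k=5$, which proves O'Bryant's
conjecture $\gamma_5(h)=\frac13h^4+O(h^3)$. We also show that
$\gamma_6(h)=\frac8{45}h^5+O(h^4)$.
\end{abstract}

\section{Introduction}

A set $A$ of integers is a {\em $B_h$-set} if different multisets of $h$
elements of $A$ have different sums. Put $\gamma_0(h):=0$, and let
$\gamma_{k+1}(h)$ be the least integer $x>\gamma_k(h)$ for which
$\{\gamma_0(h),\ldots,\gamma_k(h),x\}$ is a $B_h$-set. The resulting set is
the {\em greedy $B_h$-set}. For $h=2$ it is a translate of the sequence of
Mian and Chowla \cite{mc}. We fix $k$ and regard $\gamma_k=\gamma_k(h)$ as
a function of $h$. Nathanson \cite{n} proved
\begin{equation}\label{eq:123}
\gamma_1=1,\qquad \gamma_2=h+1,\qquad \gamma_3=h^2+h+1,
\end{equation}
and Nathanson and O'Bryant \cite{no} proved
\begin{equation}\label{eq:4}
\gamma_4=\begin{cases}
(h^3+3h^2+3h+1)/2&\text{if $h$ is odd,}\\
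(h^3+2h^2+3h+2)/2&\text{if $h$ is even.}
\end{cases}
\end{equation}
These formulas led to the question whether every $\gamma_k$ is a
{\em quasi-polynomial}, that is, a polynomial on each residue class modulo
some period; see \cite{no,o}. For $k\ge5$, the best results known to us are
the bounds of O'Bryant \cite{o}. They include
\[
\tfrac18h^4+\tfrac12h^3\le\gamma_5\le0.467214\,h^4+O(h^3),\qquad
\gamma_6\le0.382978\,h^5+O(h^4).
\]
On the basis of computations, he conjectured that
$\gamma_5=\frac13h^4+O(h^3)$.

We answer the question for all $k$. The function $\gamma_k$ agrees with a
quasi-polynomial of degree $k-1$ beyond a threshold, and both can be
computed from $k$. In contrast with \eqref{eq:123} and \eqref{eq:4}, a
threshold is needed for $k=5$. The proof writes integers by digits of size
$O(h)$, in the spirit of the base-$h$ expansions of Chen, Li and Sam
\cite{cls}. Eventual quasi-polynomiality can also be derived from the
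general theorem of Bogart, Goodrick and Woods \cite{bgw} on parametric
Presburger arithmetic. The direct argument shows in addition that
$\gamma_{k+1}$ is a combination of $\gamma_1,\ldots,\gamma_k$ whose
coefficients are eventually linear in $h$ on residue classes.

The general theorem does not display the coefficients. To find them, we
divide the lattice of relations among the $\gamma_i$ by $h$ and pass to the
limit, which gives a lattice covering problem. Coverings were used in a
related way by R{\o}dseth \cite{r} for the postage stamp problem and by
Kannan \cite{k} for the Frobenius problem. We solve the covering problems
that arise in dimensions three and four. The first gives an exact formula
for $\gamma_5$ for large $h$, and so proves O'Bryant's conjecture. The
second gives the leading term of $\gamma_6$. No machine computation is
used.

The sections are arranged in the following way. Section \ref{sec:rel}
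describes the relations among the greedy elements. Section \ref{sec:qp}
proves quasi-polynomiality. Section \ref{sec:cov} treats the limit lattices
and their coverings, and Section \ref{sec:ex} applies the results to
$\gamma_5$ and $\gamma_6$.

\section{Relations among the greedy elements}\label{sec:rel}

For a real vector $v$ of any length, write
\[
|v|_+:=\sum_i\max\{v_i,0\},\qquad |v|_-:=\sum_i\max\{-v_i,0\},\qquad
\phi(v):=\sum_iv_i\gamma_i .
\]
Let $k\ge1$ and $1\le r\le h$. A positive integer $x$ is
{\em $r$-blocked} at level $k$ if there is $v\in\Z^k$ such that
\begin{equation}\label{eq:block}
rx=\phi(v),\qquad |v|_+\le h,\qquad |v|_-\le h-r .
\end{equation}
It is {\em blocked} if it is $r$-blocked for some $r$. Note that
\eqref{eq:block} implies
\begin{equation}\label{eq:rx}
rx\le h\gamma_k .
\end{equation}
The following criterion is the usual starting point in the subject
(cf.\ \cite{no,o}).

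\begin{lm}\label{lm:block}
The least positive integer which is not blocked at level $k$ is
$\gamma_{k+1}$.
\end{lm}

\begin{proof}
Put $A:=\{\gamma_0,\ldots,\gamma_k\}$ and let $x>\gamma_k$. Suppose two
different multisets of $h$ elements of $A\cup\{x\}$ have the same sum. They
contain $x$ a different number of times, for otherwise we could replace
every $x$ by $0$ and contradict the $B_h$ property of $A$. Cancelling
common terms gives \eqref{eq:block}. Conversely, \eqref{eq:block} gives two
such multisets after we add zeros. Thus $A\cup\{x\}$ is a $B_h$-set exactly
when $x$ is not blocked.

A positive integer $x\le\gamma_k$ either belongs to $A$, and is then
$1$-blocked, or was rejected at an earlier level. In both cases it is
blocked at level $k$.
\end{proof}

By \eqref{eq:rx} we have $\gamma_{k+1}\le h\gamma_k+1$. Also, the
$\binom{h+k}{k}$ sums of $h$ elements of $\{\gamma_0,\ldots,\gamma_k\}$ are
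distinct integers in $[0,h\gamma_k]$. These facts give the known bounds
\begin{equation}\label{eq:size}
h^{k-1}/k!\le\gamma_k\le kh^{k-1}.
\end{equation}

Successive division by $\gamma_k,\ldots,\gamma_1=1$ writes every integer
$x\ge0$ uniquely as $x=\phi(d)$, where
\[
d\in\Z_{\ge0}^k,\qquad \phi(d_1,\ldots,d_i)<\gamma_{i+1}\quad(1\le i<k).
\]
We call $d$ the {\em digit vector} of $x$ at level $k$. It satisfies
$d_i\le h$ for $i<k$. Let $\prec$ be the lexicographic order in which the
last coordinate is compared first. For digit vectors $d,d'$, we have
$d\prec d'$ if and only if $\phi(d)<\phi(d')$.

Let $\delta_i\in\Z^i$ be the digit vector of $\gamma_{i+1}$ at level $i$.
By induction, $d\in\Z_{\ge0}^k$ is a digit vector if and only if
\begin{equation}\label{eq:digit}
(d_1,\ldots,d_i)\prec\delta_i\qquad(1\le i<k).
\end{equation}
Put $R:=k\cdot(k+1)!$. The last entry of $\delta_i$ is
$\lfloor\gamma_{i+1}/\gamma_i\rfloor$, and the preceding bounds give
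\begin{equation}\label{eq:last}
\frac h{2R}\le\lfloor\gamma_{i+1}/\gamma_i\rfloor\le h+1
\qquad(1\le i\le k,\ h\ge2R).
\end{equation}

\begin{lm}\label{lm:basis}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $a_i\in\Z^i$ and $\phi(a_i)=\gamma_{i+1}$ for $1\le i<k$,
then the vectors $(a_i,-1,0,\ldots,0)$ form a basis of the kernel of
$\phi:\Z^k\to\Z$.
\item[(ii)] Put $\rho_i:=(\delta_i,-1,0,\ldots,0)\in\Z^k$. For each
positive integer $C$, one can compute $B$ and $h_1$ with the following
property. If $h\ge h_1$, then every vector of this kernel with entries in
$[-Ch,Ch]$ equals $\sum_{i<k}n_i\rho_i$ for integers $|n_i|\le B$.
\end{enumerate}
\end{lm}

\begin{proof}
The vectors in (i) allow us to clear the coordinates $k,k-1,\ldots,2$ of
any vector of $\Z^k$, in exactly one way. If the vector is in the kernel,
its first coordinate then vanishes as well.

For (ii), form the square matrix whose rows are the first $k-1$ coordinates
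of the $\rho_i/h$. It is the sum of a triangular matrix and a matrix with
entries $0$ or $-1/h$. The triangular matrix has entries in $[0,2]$, and
its diagonal entries are at least $1/(2R)$ by \eqref{eq:last}. Hence,
beyond a computable value of $h$, the inverse of the sum exists and has a
computable bound independent of $h$.
\end{proof}

\section{Quasi-polynomiality for large $h$}\label{sec:qp}

A subset of $\Z^n$ is {\em Presburger definable} if it is described by
linear inequalities with constant integer coefficients, using Boolean
operations and quantifiers over $\Z$. Such sets are effectively semilinear
(Ginsburg and Spanier \cite{gs}). We use the following standard
consequence. If an integer-valued function of $h\ge h_1$ has a Presburger
definable graph, then there are $h_0$ and $\rho$ such that, for $h>h_0$, it
is a polynomial of degree at most one on each residue class modulo $\rho$.
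These data can be computed from a defining formula.

We show by induction on $k$ that $h\mapsto\delta_k$ is Presburger definable
beyond a computable value of $h$. For $k=1$ we have $\delta_1=(h+1)$. Let
$k\ge2$, assume the assertion for $\delta_1,\ldots,\delta_{k-1}$, and let
$h$ be large. Denote by $D_h$ the set of digit vectors $d$ at level $k$
with
\[
h/(2R)\le d_k\le h+1 .
\]
By \eqref{eq:digit}, the condition $d\in D_h$ is Presburger definable in
$(h,d)$. By \eqref{eq:last}, we have $\delta_k\in D_h$.

Let $d\in D_h$, and suppose $x=\phi(d)$ satisfies \eqref{eq:block}. Since
$x\ge h\gamma_k/(2R)$, inequality \eqref{eq:rx} gives $r\le2R$. The vector
$rd-v$ is in the kernel of $\phi$ and has entries in $[-5Rh,5Rh]$. Take $B$
from Lemma \ref{lm:basis} with $C=5R$. Then $\phi(d)$ is blocked if and
only if
\begin{equation}\label{eq:finite}
\Bigl|\,rd-\sum_{i<k}n_i\rho_i\Bigr|_+\le h
\quad\text{and}\quad
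\Bigl|\,rd-\sum_{i<k}n_i\rho_i\Bigr|_-\le h-r
\end{equation}
for some integers $1\le r\le2R$ and $|n_i|\le B$.

The list of tuples $(r,n_1,\ldots,n_{k-1})$ is finite and does not depend
on $h$. For each fixed tuple, \eqref{eq:finite} is Presburger definable in
$(h,d)$ by the induction hypothesis. By Lemma \ref{lm:block}, $\delta_k$ is
the $\prec$-least $d\in D_h$ for which \eqref{eq:finite} fails for every
tuple. This is a Presburger definition of $\delta_k$, and the induction is
complete.

Now $\gamma_{k+1}=\phi(\delta_k)$, so a second induction shows that
$\gamma_k$ is a quasi-polynomial for large $h$. The degrees of its
constituents are fixed by \eqref{eq:size}. We have proved the following
theorem.

\begin{theorem}\label{th:qp}
For every $k\ge1$, one can compute positive integers $h_0,\rho$ and
polynomials $P_1,\ldots,P_\rho\in\mathbb Q[t]$ of degree $k-1$ such that
\[
\gamma_k(h)=P_j(h)\qquad\text{whenever } h>h_0 \text{ and }
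h\equiv j\pmod\rho .
\]
Moreover, $\gamma_{k+1}=\sum_{i=1}^k\delta_{k,i}(h)\gamma_i$, where each
$\delta_{k,i}$ is an integer-valued function which agrees for large $h$
with a quasi-polynomial of degree at most one.
\end{theorem}

Remark \ref{rem:four} below shows that the condition $h>h_0$ cannot be
dropped.

\section{Coverings by limit lattices}\label{sec:cov}

In this section, we turn the criterion of Lemma \ref{lm:block} into a
covering problem. Let $k\ge2$ and
\[
\Lambda_h:=\{w\in\Z^{k-1}:\phi(w)\equiv0\pmod{\gamma_k}\}.
\]
Deleting the last coordinate from the vectors in Lemma \ref{lm:basis} (i)
gives a basis of $\Lambda_h$.

For a positive integer $x$, choose $u\in\Z^{k-1}$ with
$x+\phi(u)\equiv0\pmod{\gamma_k}$. The vectors $v\in\Z^k$ with $\phi(v)=x$
are exactly the vectors $(-w,n(w))$, where
\[
w\in u+\Lambda_h,\qquad n(w):=(x+\phi(w))/\gamma_k .
\]
Thus $x$ is $1$-blocked if and only if some $w\in u+\Lambda_h$ satisfies
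\begin{equation}\label{eq:witness}
|w|_++\max\{-n(w),0\}\le h-1,\qquad |w|_-+\max\{n(w),0\}\le h .
\end{equation}
We call such a $w$ a {\em witness}. In any dimension, put
\[
K(P,M):=\{w:|w|_+\le P,\ |w|_-\le M\},
\]
and define $K^\circ(P,M)$ by making both inequalities strict.

\begin{lm}\label{lm:limit}
Let $h\to\infty$ along a sequence. Suppose that bases of $\Lambda_h$,
divided by $h$, converge to a basis of a lattice
$\Lambda\subset\R^{k-1}$. For $\lambda\in\Lambda$, let
$\lambda_h\in\Lambda_h$ be the vector with the same coordinates in these
bases. Suppose also that $u/h\to z$ and $x/(h\gamma_k)\to s$.
\begin{enumerate}
\item[(i)] If $z+\lambda\in K^\circ(1,1-s)$, then $u+\lambda_h$ is a
witness for all large $h$.
\item[(ii)] For all large $h$, every witness has the form $u+\lambda_h$
with $z+\lambda\in K(1,1-s)$.
\item[(iii)] If $s>1/2$ and $h$ is large, then $x$ is blocked only if it
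has a witness.
\end{enumerate}
\end{lm}

\begin{proof}
If $w=O(h)$, then $\phi(w)=O(\gamma_k)$ by \eqref{eq:size}, so
$n(w)/h\to s$. Dividing \eqref{eq:witness} by $h$ gives (i). A witness has
entries in $[-h,h]$, so it equals $u+\lambda_h$ with $\lambda$ in a finite
set independent of $h$. Each $\lambda$ which occurs for infinitely many $h$
satisfies $z+\lambda\in K(1,1-s)$. This gives (ii). Part (iii) follows from
\eqref{eq:rx}.
\end{proof}

The first lattice that we need is the body-centered cubic lattice
\[
L:=\Z^3\cup(\Z+\tfrac12)^3 .
\]
After a permutation of the coordinates, each class modulo $L$ has a
representative $y$ with
\begin{equation}\label{eq:normal}
1>y_1\ge y_2\ge y_3\ge0,\qquad y_2<\tfrac12 .
\end{equation}
Indeed, one of its two representatives in $[0,1)^3$ has at most one
coordinate in $[\frac12,1)$.

\begin{lm}\label{lm:bcc}
Let $M>0$ and $P>\max\{\frac12,1-M\}$. Suppose $y$ satisfies
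\eqref{eq:normal} and $y+L$ does not meet $K^\circ(P,M)$. Then
$y_1+y_2+y_3\ge P$, and one of the following holds:
\begin{enumerate}
\item[(I)] $y_1<\frac12$, \ $y_1+y_2+y_3\le\frac32-M$, \ and either
$y_3\ge P-\frac12$ or $y_1+y_2\le1-M$;
\item[(II)] $\frac12\le y_1\le1-M$, \ $y_2+y_3\le1-M$, \ and either
$y_1+y_3\ge P$ or $y_2\le\frac12-M$.
\end{enumerate}
\end{lm}

\begin{proof}
Every $w\in y+L$ has $|w|_+\ge P$ or $|w|_-\ge M$. For $w=y$, this is the
first assertion. The vector $w=y-(\frac12,\frac12,\frac12)$ has
$|w|_+<P$, and it gives the second condition in each case. The vector
$w=y+(-\frac12,-\frac12,\frac12)$ gives the alternative in each case.
Finally, if $y_1\ge\frac12$, then $w=y-(1,0,0)$ has
$|w|_+=y_2+y_3\le1-M<P$. Hence $1-y_1\ge M$.
\end{proof}

\begin{co}\label{co:holes}
We have $K^\circ(1,M)+L=\R^3$ for $M>\frac13$. If
$z\in[0,1]^2\times[0,\frac12]$ and $z\notin K^\circ(1,\frac13)+L$, then
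$6z$ is one of
\[
(4,1,1),\ (1,4,1),\ (4,4,1),\ (5,5,1),\ (2,2,2),\ (4,2,2),\ (2,4,2).
\]
\end{co}

\begin{proof}
Apply Lemma \ref{lm:bcc} with $P=1$ and $M\ge\frac13$. In case (I), we have
$y_1+y_2\le1-M$ and $y_1+y_2+y_3\ge1$. This forces $M=\frac13$ and
$6y=(2,2,2)$. In case (II), the first alternative forces $M=\frac13$ and
$6y=(4,2,2)$, and the second forces $M=\frac13$ and $6y=(4,1,1)$. The box
is the closure of a fundamental domain for $L$. The permutations of these
three points are congruent to the seven listed points, which lie in its
interior.
\end{proof}

Next, put $z^{\rm e}:=(\frac13,\frac13,\frac13)$ and
$z^{\rm o}:=(\frac23,\frac13,\frac13)$, and define two lattices in $\R^4$
by
\[
\Lambda^{\rm e}:=(L\times\{0\})+\Z(-z^{\rm e},\tfrac23),\qquad
\Lambda^{\rm o}:=(L\times\{0\})+\Z(-z^{\rm o},\tfrac23).
\]

\begin{prop}\label{prop:four}
Let $\Lambda$ be $\Lambda^{\rm e}$ or $\Lambda^{\rm o}$.
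\begin{enumerate}
\item[(i)] If $0<p<\frac7{15}$, then $K(1,p)+\Lambda\ne\R^4$.
\item[(ii)] If $p>\frac7{15}$, then $K^\circ(1,p)+\Lambda=\R^4$.
\end{enumerate}
\end{prop}

\begin{proof}
For $w\in\R^4$, put $w_0:=1-p-\sum_{i=1}^4w_i$. Then
\[
\sum_{i=0}^4\max\{w_i,0\}=\max\{|w|_+,\ |w|_-+1-p\}.
\]
So the affine involution $w\mapsto(w_0,w_2,w_3,w_4)$ preserves $K(1,p)$ and
$K^\circ(1,p)$. Its linear part preserves $L\times\{0\}$ and sends
$(-z^{\rm e},\frac23)$ to $(-z^{\rm o},\frac23)+(1,0,0,0)$. It therefore
suffices to prove each part for one of the two lattices.

{\sl Part (i):} Take $\Lambda=\Lambda^{\rm o}$ and
$0<\varepsilon<\frac7{15}-p$. Suppose $w\in K(1,p)$ is congruent to
$(\frac4{15},\frac4{15},\frac4{15},\frac15+\varepsilon)$. All its
coordinates lie in $[-p,1]$, so $w_4$ is $\frac15+\varepsilon$ or
$\frac{13}{15}+\varepsilon$.

Let $w_4=\frac15+\varepsilon$. Either $w_1=w_2=w_3=\frac4{15}$, or these
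three coordinates lie in $\{\frac{23}{30},-\frac7{30}\}$. The first
possibility gives $|w|_+>1$. In the second, at most one of them equals
$\frac{23}{30}$, so $|w|_-\ge\frac7{15}>p$.

Let $w_4=\frac{13}{15}+\varepsilon$. Then $w_1,w_2,w_3$ lie in
$[-p,\frac2{15})$, and their triple is congruent modulo $\Z^3$ to
$(-\frac25,-\frac1{15},-\frac1{15})$ or to
$(\frac1{10},\frac{13}{30},\frac{13}{30})$. The first class gives
$|w|_-=\frac8{15}>p$, and the second has no representative in this range.
Thus no such $w$ exists.

{\sl Part (ii):} Take $\Lambda=\Lambda^{\rm e}$. Suppose
$(z,t)\in\R^3\times[0,\frac23)$ is not covered, and put $P:=1-t$. The
translates with last coordinate $t$, $t-\frac23$ and $t+\frac23$ show that
\begin{enumerate}
\item[(a)] $z+L$ does not meet $K^\circ(P,p)$;
\item[(b)] $z+z^{\rm e}+L$ does not meet $K^\circ(1,p+\frac13-P)$;
\item[(c)] $z-z^{\rm e}+L$ does not meet $K^\circ(P-\frac23,p)$.
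\end{enumerate}
We are free to permute the coordinates of $z$ and to change $z$ modulo $L$.

First, assume $P\ge p+\frac13$, so that $P>\frac45>\frac32(1-p)$. Let $z$
satisfy \eqref{eq:normal}, and apply Lemma \ref{lm:bcc} to (a). In case
(II), we have $z_1+z_3\le\frac32(1-p)<P$. So $z_2\le\frac12-p$, and
$\sum z_i\le2-3p<P$, which is impossible. Hence case (I) holds. The
inequality $z_1+z_2\le1-p$ would give $\sum z_i\le\frac32(1-p)<P$.
Therefore
\[
z_3\ge P-\tfrac12>\tfrac3{10},\qquad
z_1+z_2+z_3\le\tfrac32-p<\tfrac{31}{30}.
\]
The coordinates of $w:=z-z^{\rm e}$ thus exceed $-\frac1{30}$, and their
sum is less than $\frac1{30}$. It follows that $|w|_-<\frac1{10}<p$ and
$|w|_+<\frac1{10}<P-\frac23$. This contradicts (c).

Next, assume $\tau:=P-p<\frac13$. By (b) and Corollary \ref{co:holes}, we
have $\tau\ge0$. Let $z+z^{\rm e}$ satisfy \eqref{eq:normal}, and apply
Lemma \ref{lm:bcc} to (b). We obtain
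\[
z_1\ge z_2\ge z_3\ge-\tfrac13,\qquad z_2<\tfrac16,\qquad z_1+z_2+z_3\ge0 .
\]
In case (I), we have $z_1<\frac16$ and $z_1+z_2\le\tau$, so
$|z|_+\le\tau+\frac16<P$. If $z_3<0$, then $|z|_-\le|z|_+<\frac13$, and
otherwise $|z|_-=0$. This contradicts (a). Hence case (II) holds, and
\begin{equation}\label{eq:II}
\tfrac16\le z_1\le\tfrac13+\tau,\qquad z_2+z_3\le\tau,\qquad z_2\le2\tau .
\end{equation}
Here the last inequality follows from either of the alternatives
$z_1+z_3\ge\frac13$ and $z_2\le\tau-\frac16$.

Suppose $|z|_-\ge p$. Then $z_2,z_3<0$ and
$p\le|z|_-\le z_1\le\frac13+\tau$, so $\tau>\frac2{15}$. The vector
$w:=z+(-\frac12,\frac12,\frac12)$ satisfies $|w|_-\le\frac13$ and
\[
|w|_+\le1-p+\max\{\tau-\tfrac16,0\}<\tfrac8{15}+\tau-\tfrac2{15}<P,
\]
contrary to (a). So $|z|_-<p$, and (a) gives $|z|_+\ge P$. By
\eqref{eq:II},
\[
\max\{z_2,0\}+\max\{z_3,0\}\ge P-z_1>\tfrac2{15}.
\]
Consequently $z_2>\frac1{15}$, and \eqref{eq:II} gives $\tau>\frac1{15}$.
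We also have $z_1+z_2>\frac8{15}$. Indeed, $z_1+z_2\ge p+\tau$ if
$z_3\le0$, and $z_1\ge P-\tau=p$ if $z_3>0$.

Now put $w:=z+(-\frac12,-\frac12,\frac12)$. The preceding inequalities give
\[
|w|_-=1-\min\{z_1,\tfrac12\}-z_2<\tfrac7{15}.
\]
So (a) implies $|w|_+=\max\{z_1,\frac12\}+z_3\ge P$. Since
$z_3\le\tau-z_2<\tau-\frac1{15}$, we get $z_1>\frac8{15}$, and then
$z_3\ge P-z_1>0$. Thus $w':=z-(1,0,0)$ has $|w'|_+<\frac13<P$ and
$|w'|_-<\frac7{15}$. This contradicts (a) and completes the proof.
\end{proof}

\section{The fifth and sixth elements}\label{sec:ex}

We first work at level $k=4$. Write $h=2m-1+\eta$, where $\eta=0$ for odd
$h$ and $\eta=1$ for even $h$. Put
\[
e:=(h+1,-1,0),\qquad f:=(1,h,-1),\qquad g:=(m+\eta,\,m-1+\eta,\,m).
\]
By \eqref{eq:123} and \eqref{eq:4}, we have $\phi(e)=\phi(f)=0$ and
$\phi(g)=\gamma_4$. By Lemma \ref{lm:basis}, these vectors form a basis of
$\Lambda_h$. Divided by $h$, they converge to a basis of $L$.

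Write a positive integer $x$ as
\begin{equation}\label{eq:x}
x=N\gamma_4-\phi(u),\qquad N:=\lceil x/\gamma_4\rceil,
\end{equation}
where $u$ is a digit vector at level $3$. Then $u\in[0,h]^2\times[0,m]$.
We use eight vectors of $u+\Lambda_h$:
\[
\begin{array}{lll}
w^0:=u&=(u_1,\ u_2,\ u_3),&n=N,\\
w^1:=u-e&=(u_1-h-1,\ u_2+1,\ u_3),&n=N,\\
w^2:=u-f&=(u_1-1,\ u_2-h,\ u_3+1),&n=N,\\
w^3:=u-e-f&=(u_1-h-2,\ u_2-h+1,\ u_3+1),&n=N,\\
w^4:=u-e-f+g&=(u_1-m-1,\ u_2-m+1,\ u_3+m+1),&n=N+1,\\
w^5:=u+f-g&=(u_1-m+1-\eta,\ u_2+m,\ u_3-m-1),&n=N-1,\\
w^6:=u+e-g&=(u_1+m,\ u_2-m-\eta,\ u_3-m),&n=N-1,\\
w^7:=u-g&=(u_1-m-\eta,\ u_2-m+1-\eta,\ u_3-m),&n=N-1.
\end{array}
\]
The last column gives $n=n(w^i)$. By \eqref{eq:witness}, $w^i$ fails to be
a witness exactly when $|w^i|_+\ge h$ or $|w^i|_-\ge h+1-n$. We denote
these two inequalities by $i^+$ and $i^-$.

Suppose $N/h\to\frac23$ and $u/h\to z$, where $z$ is one of the seven
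points in Corollary \ref{co:holes}. Table \ref{tab} lists four indices $i$
for each $z$. For each of them, the limit of $w^i/h$ lies in
$K(1,\frac13)$, has no zero coordinate, and attains equality in exactly one
of the two defining inequalities. So, for large $h$, the signs of the
coordinates of $w^i$ are fixed, and $w^i$ fails to be a witness exactly
when the listed inequality holds. The last column is obtained by
eliminating $u$ from the four inequalities. We write $S:=u_1+u_2+u_3$.

\begin{table}[ht]
\small
\[
\begin{array}{c|ll|l}
6z&\multicolumn{2}{c|}{\text{conditions for failure}}&
\text{lower bound for }3N\\ \hline
(4,1,1)&0^+:\ S\ge h&1^-:\ u_1\le N&2h+1+\eta\\
&4^-:\ u_2\le N-m-\eta&5^-:\ u_3\le N-m-\eta&\\ \hline
(1,4,1)&0^+:\ S\ge h&2^-:\ u_2\le N-1&2h+1+\eta\\
&4^-:\ u_1\le N-m+2-\eta&6^-:\ u_3\le N-m-1-\eta&\\ \hline
(4,4,1)&1^-:\ u_1\le N&2^-:\ u_2\le N-1&2h+2\\
&4^+:\ S\ge h+m-1&7^-:\ u_3\le N-m-1-\eta&\\ \hline
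(5,5,1)&1^+:\ u_2+u_3\ge h-1&2^+:\ u_1+u_3\ge h&2h+2+\eta\\
&3^-:\ u_1+u_2\le h+N&7^-:\ u_3\le N-m-1-\eta&\\ \hline
(2,2,2)&0^+:\ S\ge h&4^-:\ u_1+u_2\le N+1-\eta&2h+1+\eta\\
&5^-:\ u_1+u_3\le N-1&6^-:\ u_2+u_3\le N-1&\\ \hline
(4,2,2)&1^-:\ u_1\le N&4^+:\ u_1+u_3\ge h&2h+1+\eta\\
&5^+:\ u_1+u_2\ge h-1+\eta&7^-:\ u_2+u_3\le N-2&\\ \hline
(2,4,2)&2^-:\ u_2\le N-1&4^+:\ u_2+u_3\ge h-2&2h+1+\eta\\
&6^+:\ u_1+u_2\ge h+\eta&7^-:\ u_1+u_3\le N-1&
\end{array}
\]
\caption{Conditions near the seven points.}\label{tab}
\end{table}

Define
\[
N_0:=\Bigl\lceil\frac{2h+1+\eta}3\Bigr\rceil,\qquad
u^*:=\begin{cases}
(N_0,\ h-N_0-1,\ 2N_0-h-1)&\text{if $h$ is odd,}\\
(h-N_0+1,\ h-N_0+1,\ 2N_0-h-2)&\text{if $h$ is even,}
\end{cases}
\]
and $x^*:=N_0\gamma_4-\phi(u^*)$. For large $h$, this expression has the
form \eqref{eq:x}. Moreover, $u^*/h$ tends to $z^{\rm o}$ for odd $h$ and
to $z^{\rm e}$ for even $h$.

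Let us check that $x^*$ is not blocked for large $h$. The points of
$z^{\rm e}+L$ in $K(1,\frac13)$, multiplied by $6$, are $(2,2,2)$ and the
three permutations of $(5,-1,-1)$. Those of $z^{\rm o}+L$ are
\[
(-2,2,2),\quad(1,-1,5),\quad(1,5,-1),\quad(1,-1,-1).
\]
By Lemma \ref{lm:limit} (ii), the only possible witnesses are therefore the
four vectors in row $(2,2,2)$ of Table \ref{tab} for even $h$, and those in
row $(4,2,2)$ for odd $h$. The pair $(N_0,u^*)$ satisfies all four
inequalities of its row, because $3N_0\ge2h+1+\eta$. So there is no
witness. Lemma \ref{lm:limit} (iii) and Lemma \ref{lm:block} give
$\gamma_5\le x^*$.

Suppose $\gamma_5<x^*$ for infinitely many $h$, and write $x=\gamma_5$ as
in \eqref{eq:x}. Then $N\le N_0$. Pass to a subsequence on which the parity
of $h$ is fixed, $N/h\to s\le\frac23$ and $u/h\to z$. Since $\gamma_5$ is
not blocked, Lemma \ref{lm:limit} (i) and Corollary \ref{co:holes} show
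that $s=\frac23$ and that $z$ is one of the seven points. For large $h$,
the last column of Table \ref{tab} now gives $N=N_0$, and hence
$u\succ u^*$. In particular $z_3\ge\frac13$, so only the last three rows
can occur.
\begin{itemize}
\item In row $(2,2,2)$, we have $u_1,u_2\ge h-N+1$. Hence $u_3\le2N-h-2$,
and equality requires $u_1=u_2=h-N+1$.
\item In row $(4,2,2)$, we have $u_2\ge h-N-1+\eta$. Hence
$u_3\le2N-h-1-\eta$, and equality requires $u_2=h-N-1+\eta$ and $u_1=N$.
\item In row $(2,4,2)$, we have $u_1\ge h-N+1+\eta$. Hence
$u_3\le2N-h-2-\eta$.
\end{itemize}
For both values of $\eta$, each case gives $u\preceq u^*$, a contradiction.
Thus $\gamma_5=x^*$ for all large $h$. Substituting \eqref{eq:123} and
\eqref{eq:4}, we arrive at the following formula.

\begin{theorem}\label{th:five}
For all sufficiently large $h$,
\begin{equation}\label{eq:five}
\gamma_5(h)=\begin{cases}
\displaystyle\Bigl\lceil\frac{2h+1}3\Bigr\rceil\frac{h^3-h^2+h-3}2
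+(h+1)(h^2+2)&\text{if $h$ is odd,}\\[4mm]
\displaystyle\Bigl\lceil\frac{2h+2}3\Bigr\rceil\frac{h^3-2h^2+h+2}2
+h^2(h+2)&\text{if $h$ is even.}
\end{cases}
\end{equation}
In particular, $\gamma_5(h)=\frac13h^4+O(h^3)$.
\end{theorem}

For $h\equiv0,1,\ldots,5\pmod6$, the coefficients of $h^3$ in
\eqref{eq:five} are $\frac56,\frac56,\frac23,\frac76,1,1$. So the minimum
period is $6$.

\begin{rem}\label{rem:four}
{\rm The function $\gamma_5$ is not a quasi-polynomial on all of
$\Z_{>0}$. If it were, \eqref{eq:five} would hold for every $h$ and would
give $\gamma_5(4)=172$. However, $153$ is not blocked at level $4$ when
$h=4$. By \eqref{eq:rx}, we only need to exclude
\[
153=v_1+5v_2+21v_3+55v_4,\qquad |v|_+\le4,\quad|v|_-\le3 .
\]
The right-hand side is at most $152$ if $v_4\le2$, and at least $157$ if
$v_4=4$. If $v_4=3$, then $v_1+5v_2+21v_3=-12$. Here
$-15\le v_1+5v_2\le5$, so $v_3=0$. Then $(v_1,v_2)=(-2,-2)$ is the only
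solution with $-3\le v_1\le1$, and it has $|v|_-=4$.}
\end{rem}

We now turn to level $k=5$. By Lemma \ref{lm:basis} and the equality
$\gamma_5=x^*$, the vectors
\[
(e,0),\quad(f,0),\quad(g,-1),\quad(-u^*,N_0)
\]
form a basis of $\Lambda_h\subset\Z^4$ for large $h$. Divided by $h$, they
converge to a basis of $\Lambda^{\rm o}$ for odd $h$ and of
$\Lambda^{\rm e}$ for even $h$. Fix the parity of $h$, and let $\Lambda$ be
the corresponding lattice.

Take $x=\gamma_6$, and let $u$ be the digit vector at level $4$ of the
least nonnegative residue of $-x$ modulo $\gamma_5$. Both $u/h$ and
$x/(h\gamma_5)$ are bounded. Suppose they converge along a subsequence,
the latter to some $s<\frac8{15}$. Then Proposition \ref{prop:four} (ii)
and Lemma \ref{lm:limit} (i) show that $\gamma_6$ is blocked, which is
impossible. Hence $\liminf\gamma_6/(h\gamma_5)\ge\frac8{15}$.

Conversely, let $\frac8{15}<s<1$. By Proposition \ref{prop:four} (i), there
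is a point $z\notin K(1,1-s)+\Lambda$. Choose $u\in\Z^4$ with $u/h\to z$,
and put $x:=\lfloor sh\rfloor\gamma_5-\phi(u)$. Then
$x/(h\gamma_5)\to s$. By Lemma \ref{lm:limit} (ii) and (iii), $x$ is not
blocked for large $h$. Hence $\limsup\gamma_6/(h\gamma_5)\le s$.

Therefore $\gamma_6/(h\gamma_5)\to\frac8{15}$ for both parities. Theorem
\ref{th:five} gives the leading term of $\gamma_6$, and Theorem
\ref{th:qp} gives the order of the error.

\begin{theorem}\label{th:six}
We have $\gamma_6(h)=\frac8{45}h^5+O(h^4)$.
\end{theorem}

We have not determined the least threshold in Theorem \ref{th:five}. For
$k\ge7$, Theorem \ref{th:qp} shows that $\gamma_k(h)/h^{k-1}$ has finitely
many limit points, all positive and rational. We do not know whether there
is always just one.

\end{document}
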